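\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Derivatives of Coulombic wave functions]
{A short proof of the derivative estimates for Coulombic wave
functions and their densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais and S{\o}rensen bounded all derivatives of a Coulombic wave
function by optimal powers of the distance to the collision set. We
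give a short elementary proof of their theorem by iterating one
convolution identity on shrinking scales. The proof uses no Jastrow
factor, no elliptic regularity theory and no induction on the order of
the derivative. It treats all $L^p$-norms at once, including $p=1$. We
also give a short derivation of their bounds for the electron density.
\end{abstract}

\maketitle

\section{Introduction and results}

Eigenfunctions of atoms and molecules are locally Lipschitz
\cite{Kato57,HHS}, but their higher derivatives in general blow up
where particles collide. Fournais and S{\o}rensen
\cite[Theorem~1.1]{FS} found the optimal rate of this blow-up,
improving on weighted Sobolev estimates of Ammann, Carvalho and Nistor
\cite{ACN}. Their proof removes a Jastrow factor from the wave function
to obtain an equation with bounded coefficients, which is then rescaled
and differentiated repeatedly. Each step of the resulting induction
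calls on interior $C^{1,\theta}$-estimates if $p=\infty$, and on
Calder\'on--Zygmund estimates if $1<p<\infty$. The case $p=\infty$ was
extended by Hearnshaw and Sobolev \cite{HS} and refined by Hearnshaw
\cite{H}, and Fournais and Sobolev \cite{FSob} recently gave a
streamlined account. These works keep the same scheme.

Here we obtain the theorem from an explicit series for the wave
function. Its terms are estimated with Leibniz' rule and one elementary
integral, and the only fact used about the Laplacian is the formula for
its fundamental solution.

Let $N\ge1$, $n=3N$ and $Z>0$, and write
$\bx=(x_1,\dots,x_N)\in\R^n$ with $x_j\in\R^3$. The atomic Hamiltonian
is
\begin{equation*}
  H=-\Delta+V,\qquad
  V(\bx)=-\sum_{j=1}^N\frac{Z}{|x_j|}
  +\sum_{1\le j<k\le N}\frac1{|x_j-x_k|},
\end{equation*}
and we consider solutions of
\begin{equation}\label{eq:eigen}
  H\psi=E\psi,\qquad \psi\in W^{2,2}_{\rm loc}(\R^n),\quad E\in\C.
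\end{equation}
We call the subspaces $\{x_j=0\}$ and $\{x_j=x_k\}$, $j\ne k$, the
\emph{collision planes}. They have codimension three. With $d$ the
Euclidean distance,
\begin{equation}\label{eq:V}
  V(\bx)=\sum_{\Pi}\frac{c_\Pi}{d(\bx,\Pi)},\qquad
  c_\Pi\in\{-Z,\,1/\sqrt2\},
\end{equation}
where $\Pi$ runs over the collision planes. Let $\Sigma$ be their
union. For a non-zero multiindex
$\alpha=(\alpha_1,\dots,\alpha_N)\in(\N_0^3)^N$, let $\Sigma^\alpha$ be
the union of those planes $\{x_j=0\}$ and $\{x_j=x_k\}$ for which
$\alpha_j\ne0$. Put
\begin{equation*}
  \lambda(\bx)=\min\{1,d(\bx,\Sigma)\},\qquad
  \lambda_\alpha(\bx)=\min\{1,d(\bx,\Sigma^\alpha)\},
\end{equation*}
so that $\lambda\le\lambda_\alpha$. Open balls are denoted by
$B(\bx,t)$. Derivatives are taken in the sense of distributions. If a
function and its derivative in some direction are both continuous, then
that derivative is also a classical one, as one sees by mollifying.

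For $p>1$, parts (i) and (ii) below are \cite[Theorem~1.1]{FS}.

\begin{thm}\label{thm:main}
Let $\alpha\in\N_0^{3N}$ with $|\alpha|\ge1$, let $0<r<R<1$, and let
$E\in\C$. There is a constant $C=C(\alpha,r,R,E,N,Z)$ such that, for
every solution $\psi$ of \eqref{eq:eigen} and every $p\in[1,\infty]$,
\begin{equation}\label{eq:Lp}
  \|\partial^\alpha\psi\|_{L^p(B(\bx,r\ell))}
  \le C\ell^{1-|\alpha|}\big(\|\psi\|_{L^p(B(\bx,R\ell))}
  +\|\nabla\psi\|_{L^p(B(\bx,R\ell))}\big)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $\bx\in\R^n\setminus\Sigma^\alpha$ and
  $\ell=\lambda_\alpha(\bx)$;
\item[(ii)] $\bx\in\R^n\setminus\Sigma$ and $\ell=\lambda(\bx)$.
\end{itemize}
Moreover, the derivatives $\partial^\beta\psi$, $\beta\le\alpha$, are
continuous on $\R^n\setminus\Sigma^\alpha$, and whenever
$0<\ell\le\lambda_\alpha(\bx)$,
\begin{equation}\label{eq:sup}
  \sup_{B(\bx,r\ell)}|\partial^\alpha\psi|
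  \le C\ell^{1-|\alpha|-n}\int_{B(\bx,R\ell)}
  \big(|\psi|+|\nabla\psi|\big).
\end{equation}
\end{thm}

Combined with a Lipschitz bound, this gives the pointwise estimate
\cite[Corollary~1.2]{FS}, here with an $L^1$-norm on the right.

\begin{cor}\label{cor:point}
Let $|\alpha|\ge1$ and $R>0$. There is a constant
$C=C(\alpha,R,E,N,Z)$ such that every solution of \eqref{eq:eigen}
satisfies
\begin{equation*}
  |\partial^\alpha\psi(\bx)|\le
  C\lambda_\alpha(\bx)^{1-|\alpha|}\|\psi\|_{L^1(B(\bx,R))},
  \qquad \bx\in\R^n\setminus\Sigma^\alpha.
\end{equation*}
\end{cor}

\begin{remark}
(i) The exponent $1-|\alpha|$ cannot be improved. As noted in
\cite{FS}, the example $\psi(x)=e^{-Z|x|/2}$ with $N=1$ shows this.

(ii) The proof of Theorem~\ref{thm:main} applies unchanged to
molecules, where the collision planes are affine. It also allows
$c_\Pi$ to be a smooth function of the direction normal to $\Pi$, as in
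\cite{ACN}.

(iii) The Jastrow factor gives additional information on derivatives
transversal to the collision planes, which is used in \cite{H,FSob}. We
make no claim about those refinements.
\end{remark}

For $\psi\in L^2(\R^n)$, the one-electron density is
$\rho=\sum_{j=1}^N\rho_j$, where $\rho_j(x)$ is the integral of
$|\psi|^2$ over all variables except $x_j$, taken at $x_j=x$. We also
reprove the second main result of Fournais and S{\o}rensen
\cite[Theorem~1.8]{FS}.

\begin{thm}\label{thm:rho}
Let $\psi\in W^{2,2}(\R^n)$ solve \eqref{eq:eigen}, let
$\alpha\in\N_0^3$ with $|\alpha|\ge1$, and put $\mu(x)=\min\{1,|x|\}$.
\begin{itemize}
\item[(i)] For $R>0$ there is $C=C(\alpha,R,E,N,Z)$ such that
\begin{equation*}
  |\partial^\alpha\rho(x)|\le C\mu(x)^{1-|\alpha|}\int_{B(x,R)}\rho,
  \qquad x\in\R^3\setminus\{0\}.
\end{equation*}
\item[(ii)] Let $1\le p<\infty$ and $s<1+3/p$, or let $p=\infty$ and
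$s\le1$. Then, with $C=C(\alpha,p,s,E,N,Z)$,
\begin{equation*}
  \|\mu^{|\alpha|-s}\partial^\alpha\rho\|_{L^p(\R^3\setminus\{0\})}
  \le C\|\rho\|_{L^1(\R^3)}.
\end{equation*}
\item[(iii)] If $|\psi(\bx)|\le C_0e^{-c_0|\bx|}$ with $c_0>0$, then
there are $C,c>0$ such that
$|\partial^\alpha\rho(x)|\le C|x|^{1-|\alpha|}e^{-c|x|}$ for all
$x\ne0$.
\end{itemize}
\end{thm}

As in \cite{FS}, this rests on estimates for derivatives that move a
group of electrons together. For a non-empty set
$Q\subseteq\{1,\dots,N\}$ and $\alpha\in\N_0^3$, let
$D_Q^\alpha=(\sum_{j\in Q}\nabla_{x_j})^\alpha$. Let $\Sigma_Q$ be the
union of the planes $\{x_j=0\}$ and $\{x_j=x_k\}$ with $j\in Q$ and
$k\notin Q$, and put $\lambda_Q=\min\{1,d(\cdot,\Sigma_Q)\}$. The next
statement contains \cite[Proposition~1.10]{FS}.

\begin{prop}\label{prop:parallel}
Let $\alpha\in\N_0^3$ with $|\alpha|\ge1$. Theorem~\ref{thm:main} and
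Corollary~\ref{cor:point} remain true when $\partial$, $\Sigma^\alpha$
and $\lambda_\alpha$ are replaced by $D_Q$, $\Sigma_Q$ and $\lambda_Q$.
\end{prop}

\subsection{Organisation of the paper and idea of the proofs}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which uses
nothing from the later sections. Cutting off the Newtonian kernel at
distance about $2^{-i}\ell$ turns \eqref{eq:eigen} into an identity
$\psi=S_i\psi+T_i\psi$. The function $S_i\psi$ is smooth, with bounds
that grow like a fixed power of $2^i$. The operator $T_i$ has norm
$O(2^{-i})$, and we do not need it to gain any regularity. Substituting
these identities into one another gives
\begin{equation}\label{eq:series}
  \psi=S_0\psi+T_0S_1\psi+T_0T_1S_2\psi+\cdots.
\end{equation}
The product $T_0\cdots T_{i-1}$ has norm at most $C^i2^{-i(i-1)/2}$,
which beats every power of $2^i$. So the series converges together with
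the relevant derivatives. This proves their existence and bounds them
in a single step.

The ingredients have a long history. The truncated kernel is the
classical parametrix used to prove Weyl's lemma, and the nested balls
are those of De Giorgi--Moser iteration. The integral bound
\eqref{eq:Kato} expresses the known fact that $V$ lies in the Kato
class \cite{Kato72,AS}. For such potentials, local $L^1$-to-$L^\infty$
bounds on $\psi$ itself are due to Aizenman and Simon \cite{AS}, and
elementary proofs from representation formulas were given by Simader
\cite{Sim} and by Hinz and Kalf \cite{HK}. From \cite{FS} we take the
observation that each term of $V$ is either smooth on the scale $\ell$
or independent of the differentiated variables, and the weights in
\eqref{eq:norm} mirror \cite[Lemma~2.1]{FS}. What we add is the use of
\eqref{eq:series} in a norm that carries all the derivatives at once.

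Corollary~\ref{cor:point} and Proposition~\ref{prop:parallel} are
proved in Section~\ref{sec:cor}. The Lipschitz bound needed for the
pointwise estimates is derived from the same series in
Appendix~\ref{sec:lip}. Section~\ref{sec:rho} treats the density. There
we follow the strategy of \cite{FHHS,FS}, with a simpler partition of
unity.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $C$ denotes constants that depend only on
$\alpha,r,R,E,N,Z$. Fix $\bx\in\R^n$ and $0<\ell\le1$, and put
\begin{equation*}
  U=E-V,\qquad w=\ell^{-2}+|U|.
\end{equation*}
Then $U\psi=-\Delta\psi$, so $w\psi$ is locally integrable.

Let $\Gamma(\by)=c_n|\by|^{2-n}$ be the fundamental solution,
$-\Delta\Gamma=\delta$. Fix a radial $\chi\in C_c^\infty(B(0,1))$ with
$0\le\chi\le1$ and $\chi=1$ near $0$, and let
$G_\eps=\chi(\cdot/\eps)\,\Gamma$. Then
\begin{equation}\label{eq:parametrix}
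  \Delta G_\eps=\phi_\eps-\delta,\qquad
  \phi_\eps=\eps^{-n}\phi(\cdot/\eps),
\end{equation}
where $\phi=2\nabla\chi\cdot\nabla\Gamma+\Gamma\Delta\chi$ belongs to
$C_c^\infty(B(0,1))$. For $i\ge0$ define
\begin{equation*}
  \eps_i=2^{-i-1}(R-r)\ell,\qquad
  S_if=\phi_{\eps_i}*f,\qquad T_if=G_{\eps_i}*(Uf).
\end{equation*}
The balls $B_i=B(\bx,R\ell-2\eps_i)$ increase from $B_0=B(\bx,r\ell)$
to $B:=B(\bx,R\ell)$. The radii of $B_i$ and $B_{i+1}$ differ by
$\eps_i$, so $S_i$ and $T_i$ take functions on $B_{i+1}$ to functions
on $B_i$. Convolving \eqref{eq:parametrix} with $\psi$ gives
$\psi=S_i\psi+T_i\psi$. Hence, for every $m\ge1$,
\begin{equation}\label{eq:finite}
  \psi=\sum_{i=0}^{m-1}T_0\cdots T_{i-1}S_i\psi
  +T_0\cdots T_{m-1}\psi\qquad\text{on }B_0,
\end{equation}
where the term with $i=0$ is $S_0\psi$.

Let $X_i$ be the Banach space of functions $f$ on $B_i$ such that
$\partial^\beta f$ is bounded and continuous for all $\beta\le\alpha$,
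with the norm
\begin{equation}\label{eq:norm}
  \|f\|_i=\max_{\beta\le\alpha}\,\omega_\beta
  \sup_{B_i}|\partial^\beta f|,\qquad
  \omega_0=1,\quad \omega_\beta=\ell^{|\beta|-1}\ \ (\beta\ne0).
\end{equation}
Finally, put $A=\ell^{-n}\int_B(|\psi|+|\nabla\psi|)$.

\begin{lem}\label{lem:bounds}
The following hold with $C$ independent of $i\ge0$.
\begin{itemize}
\item[(a)] If $wf\in L^1(B_{i+1})$, then
  $\int_{B_i}w|T_if|\le C2^{-i}\int_{B_{i+1}}w|f|$.
\item[(b)] If $\ell\le\lambda_\alpha(\bx)$ and $f\in X_{i+1}$, then
  $T_if\in X_i$ and $\|T_if\|_i\le C2^{-i}\|f\|_{i+1}$.
\item[(c)] $S_i\psi\in X_i$ and
  $\|S_i\psi\|_i\le C2^{i(n+|\alpha|)}A$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\ell\le\lambda_\alpha(\bx)$. By (a), and since $w\ge1$, the last
term in \eqref{eq:finite} has $L^1(B_0)$-norm at most
$C^m2^{-m(m-1)/2}\int_Bw|\psi|$. This tends to zero, so
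\eqref{eq:series} holds in $L^1(B_0)$. By (b) and (c),
\begin{equation*}
  \sum_{i=0}^\infty\|T_0\cdots T_{i-1}S_i\psi\|_0
  \le A\sum_{i=0}^\infty C^{i+1}\,2^{-i(i-1)/2}\,2^{i(n+|\alpha|)},
\end{equation*}
and the last sum is finite. Thus \eqref{eq:series} converges in $X_0$,
so $\psi\in X_0$ and $\|\psi\|_0\le CA$. This gives the continuity
statement and \eqref{eq:sup}.

For $1\le p\le\infty$, H\"older's inequality gives
\begin{equation*}
  \|g\|_{L^p(B_0)}\le|B|^{1/p}\sup_{B_0}|g|,\qquad
  \int_B|g|\le|B|^{1-1/p}\|g\|_{L^p(B)}.
\end{equation*}
Since $|B|\le C\ell^n$, \eqref{eq:sup} implies \eqref{eq:Lp}. In both
(i) and (ii) we have $0<\ell\le\lambda_\alpha(\bx)$, so both cases are
proved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
We first show that, for all $\by\in\R^n$ and $0<\eps\le\ell$,
\begin{equation}\label{eq:Kato}
  (G_\eps*w)(\by)\le
  c_n\int_{B(\by,\eps)}\frac{w(\bz)\,d\bz}{|\by-\bz|^{n-2}}
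  \le C\,\frac{\eps}{\ell}.
\end{equation}
The integral of $|z|^{-1}$ over any ball of radius $t$ in $\R^3$ is at
most $Ct^2$, as one sees by treating $|z|<t$ and $|z|\ge t$ separately.
By Fubini's theorem on $\Pi^\perp\times\Pi$, each term of \eqref{eq:V}
therefore has $L^1(B(\by,t))$-norm at most $Ct^{n-1}$. For $t\le\ell$
this gives
\begin{equation*}
  \int_{B(\by,t)}w\le C(t^{n-1}+t^n\ell^{-2})\le Ct^{n-1}/\ell.
\end{equation*}
So the shell $t/2\le|\by-\bz|<t$ contributes at most $Ct/\ell$ to the
integral in \eqref{eq:Kato}. Summing over $t=\eps,\eps/2,\eps/4,\dots$
proves \eqref{eq:Kato}.

(a) The kernel $G_{\eps_i}$ is even and non-negative, and $|U|\le w$.
By Fubini's theorem and \eqref{eq:Kato},
\begin{equation*}
  \int_{B_i}w|T_if|\le\int_{B_{i+1}}(G_{\eps_i}*w)\,w|f|
  \le C2^{-i}\int_{B_{i+1}}w|f|.
\end{equation*}

(b) The terms of \eqref{eq:V} are of two kinds. If $\Pi$ is one of the
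planes forming $\Sigma^\alpha$, then $d(\cdot,\Pi)\ge(1-R)\ell$ on $B$.
Such a term is smooth on $B$, and by homogeneity its derivatives of
order $q\le|\alpha|$ are bounded there by $C\ell^{-1-q}$. Every other
term is locally integrable and independent of the variables that occur
in $\partial^\alpha$. On $X_{i+1}$, multiplication by it commutes with
$\partial^\beta$ for $\beta\le\alpha$: integrate by parts in those
variables, keeping the others fixed. Consequently Leibniz' rule applies
to $\partial^\beta(Uf)$, and on $B$
\begin{equation*}
  |U|\le w,\qquad
  \omega_\gamma|\partial^\gamma U|\le C\ell^{-2}\le Cw
  \quad(0\ne\gamma\le\alpha).
\end{equation*}
Since $\ell\le1$, we have
$\omega_\beta\le\omega_\gamma\,\omega_{\beta-\gamma}$ for
$\gamma\le\beta$. Therefore, on $B_{i+1}$,
\begin{equation}\label{eq:Leibniz}
  \omega_\beta|\partial^\beta(Uf)|
  \le\sum_{\gamma\le\beta}\binom\beta\gamma\,
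  \omega_\gamma|\partial^\gamma U|\;
  \omega_{\beta-\gamma}|\partial^{\beta-\gamma}f|
  \le Cw\,\|f\|_{i+1}.
\end{equation}
On $B_i$ we have $\partial^\beta T_if=G_{\eps_i}*\partial^\beta(Uf)$,
so \eqref{eq:Leibniz} and \eqref{eq:Kato} give the asserted bound. They
also show that $\partial^\beta T_if$ is the uniform limit, as
$\eps\to0$, of the smooth functions
$(G_{\eps_i}-G_\eps)*\partial^\beta(Uf)$. Hence it is continuous.

(c) The function $S_i\psi$ is smooth, and
$|S_i\psi|\le C\eps_i^{-n}\int_B|\psi|$ on $B_i$. For
$0\ne\beta\le\alpha$, let one derivative fall on $\psi$ and the others
on $\phi_{\eps_i}$. This gives
\begin{equation*}
  \omega_\beta|\partial^\beta S_i\psi|
  \le C(\ell/\eps_i)^{|\beta|-1}\eps_i^{-n}\int_B|\nabla\psi|
  \qquad\text{on }B_i.
\end{equation*}
Since $\ell/\eps_i=2^{i+1}/(R-r)$, the claim follows.
\end{proof}

\section{Proof of Corollary~\ref{cor:point} and
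Proposition~\ref{prop:parallel}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
We may assume $R<1$. Use \eqref{eq:sup} with
$\ell=\lambda_\alpha(\bx)$ and with $(R/4,R/2)$ in place of $(r,R)$.
This gives
\begin{equation*}
  |\partial^\alpha\psi(\bx)|\le C\lambda_\alpha(\bx)^{1-|\alpha|}
  \big\||\psi|+|\nabla\psi|\big\|_{L^\infty(B(\bx,R/2))}.
\end{equation*}
By Proposition~\ref{prop:lip}, the last norm is at most
$C\|\psi\|_{L^1(B(\bx,R))}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parallel}]
For $t\in\R^3$, let $t_Q\in\R^n$ have $j$-th component $t$ if $j\in Q$
and $0$ otherwise. Choose orthonormal coordinates on $\R^n$ whose first
three axes point along $(e_1)_Q,(e_2)_Q,(e_3)_Q$, where $e_1,e_2,e_3$
is the standard basis of $\R^3$. Up to a constant factor, $D_Q^\alpha$
is a partial derivative in these three coordinates.

In Section~\ref{sec:main}, the choice of coordinates and the definition
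of $\Sigma^\alpha$ mattered only when the terms of $V$ were divided
into two kinds. That division is again available. The terms whose
planes do not occur in $\Sigma_Q$ are $-Z/|x_j|$ with $j\notin Q$, and
$1/|x_j-x_k|$ with $j,k$ both in $Q$ or both outside $Q$. All of them
are invariant under $\bx\mapsto\bx+t_Q$, hence independent of the first
three coordinates. So the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:point} apply as written.
\end{proof}

\section{Proof of Theorem~\ref{thm:rho}}\label{sec:rho}

\begin{proof}
For (i) it suffices, after relabelling the electrons, to estimate
$\partial^\alpha\rho_1$. Put $M(\bx)=\int_{B(\bx,R)}|\psi|^2$.
Propositions~\ref{prop:lip} and~\ref{prop:parallel}, the
Cauchy--Schwarz inequality and Leibniz' rule give
\begin{equation}\label{eq:square}
  |\psi|^2\le CM,\qquad
  \big|D_Q^\beta|\psi|^2\big|\le C\lambda_Q^{1-|\beta|}M
  \quad\text{off }\Sigma_Q\quad(\beta\ne0).
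\end{equation}
For $N=1$ this is already (i), so let $N\ge2$. Fix
$a\in\R^3\setminus\{0\}$, put $h=\mu(a)/N$, and write
$\hx=(x_2,\dots,x_N)$. By Fubini's theorem, for $2\le j\le N$,
\begin{equation}\label{eq:M}
\begin{split}
  \int M(a,\hx)\,d\hx&\le C\int_{B(a,R)}\rho_1,\\
  \int_{\{|x_j|\le2h\}}M(a,\hx)\,d\hx&\le Ch^3\int_{B(a,R)}\rho_1.
\end{split}
\end{equation}

Next we construct a partition of unity. Given $\hx$, one of the $N$
intervals $[(m-1)h,mh)$, $1\le m\le N$, contains none of the $N-1$
numbers $|x_2|,\dots,|x_N|$. Take the least such $m$ and set
\begin{equation*}
  Q(\hx)=\{1\}\cup\{j\ge2:|x_j|\ge mh\}.
\end{equation*}
Since $|a|\ge mh$, the point $(a,\hx)$ has distance at least
$h/\sqrt2$ from $\Sigma_{Q(\hx)}$. Also, $Q(\hx)=\{1,\dots,N\}$ if
$|x_j|\ge h$ for all $j\ge2$. For $Q\ni1$, let $\theta_Q$ be the
convolution of the indicator function of $\{\hx:Q(\hx)=Q\}$ with a
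standard mollifier of radius $h/4$. Then:
\begin{itemize}
\item[(1)] $\sum_Q\theta_Q=1$ and
  $|\partial^\gamma\theta_Q|\le C_\gamma h^{-|\gamma|}$ for all
  $\gamma$;
\item[(2)] $\lambda_Q(x_1,\hx)\ge h/\sqrt2-h/2>h/5$ if $|x_1-a|<h/4$
  and $\hx\in\supp\theta_Q$;
\item[(3)] $\theta_Q$ is constant on the set where $|x_j|>2h$ for all
  $j\ge2$.
\end{itemize}

Let $g_Q(\bx)=\theta_Q(\hx)|\psi(\bx)|^2$. On the set $|x_1-a|<h/4$ its
$D_Q$-derivatives are continuous, by (2). There, Leibniz' rule,
(1)--(3) and \eqref{eq:square} give
\begin{equation}\label{eq:g}
  |D_Q^\alpha g_Q|\le C\Big(h^{1-|\alpha|}
  +h^{-|\alpha|}\sum_{j=2}^N\mathbf 1_{\{|x_j|\le2h\}}\Big)M.
\end{equation}
The sum accounts for the term in which all derivatives fall on
$\theta_Q$. Translating the integration variables with index in $Q$, we
have, with $t_Q$ as in Section~\ref{sec:cor},
\begin{equation*}
  \rho_1(a+t)=\sum_Q\int g_Q\big((a,\hx)+t_Q\big)\,d\hx.
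\end{equation*}
For $|t|<h/4$, each $t$-derivative of the integrand is bounded by a
multiple of $\int_{B((a,\hx),R+1)}|\psi|^2$, which is integrable in
$\hx$. We may therefore differentiate under the integral sign. By
\eqref{eq:g} and \eqref{eq:M},
\begin{align*}
  |\partial^\alpha\rho_1(a)|
  &\le\sum_Q\int|D_Q^\alpha g_Q(a,\hx)|\,d\hx\\
  &\le C\big(h^{1-|\alpha|}+h^{3-|\alpha|}\big)\int_{B(a,R)}\rho_1.
\end{align*}
As $h=\mu(a)/N\le1$, this proves (i).

Now let $\sigma(x)=\int_{B(x,1)}\rho$. Then
$\|\sigma\|_{L^q}\le C\|\rho\|_{L^1}$ for $1\le q\le\infty$, and
$\mu^{|\alpha|-s}|\partial^\alpha\rho|\le C\mu^{1-s}\sigma$ by (i). The
conditions in (ii) ensure that $\mu^{1-s}\in L^p(B(0,1))$. So (ii)
follows by taking $q=\infty$ inside the unit ball and $q=p$ outside it.
Under the assumption in (iii), $\sigma$ decays exponentially. Half of
this decay absorbs the factor $(|x|/\mu(x))^{|\alpha|-1}$, and (iii)
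follows from (i).
\end{proof}

\appendix
\section{An a priori estimate for the gradient}\label{sec:lip}

The following bound is not used for Theorem~\ref{thm:main}. It is known
with the $L^\infty$-norm \cite[Theorem~1.2]{HHS} or the $L^2$-norm
\cite[Proposition~A.2]{FS} on the right. From those proofs we borrow
the identity $V=\Delta F$ with $F$ Lipschitz.

\begin{prop}\label{prop:lip}
Let $0<r<R<1$. There is a constant $C=C(r,R,E,N,Z)$ such that, for
every solution of \eqref{eq:eigen} and every $\bx\in\R^n$,
\begin{equation*}
  \|\psi\|_{L^\infty(B(\bx,r))}+\|\nabla\psi\|_{L^\infty(B(\bx,r))}
  \le C\|\psi\|_{L^1(B(\bx,R))}.
\end{equation*}
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:main} with $\ell=1$. Neither
\eqref{eq:Kato} nor Lemma~\ref{lem:bounds}(a) involves $\alpha$ or a
condition on $\bx$, so \eqref{eq:series} holds in $L^1(B_0)$.

The function $F=\frac12\sum_\Pi c_\Pi\,d(\cdot,\Pi)$ is Lipschitz, and
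$\Delta F=V$ because $\Delta|z|=2/|z|$ in $\R^3$. Since
$\int\nabla G_\eps=0$, \eqref{eq:parametrix} gives
\begin{equation*}
  \nabla G_\eps*U=-\Delta G_\eps*\nabla F=\nabla F-\phi_\eps*\nabla F,
\end{equation*}
which is bounded uniformly in $\eps$. For $f\in W^{1,\infty}(B_{i+1})$
and almost every $\by\in B_i$,
\begin{align*}
  \nabla T_if(\by)={}&f(\by)\,(\nabla G_{\eps_i}*U)(\by)\\
  &+\int\nabla G_{\eps_i}(\by-\bz)\,U(\bz)
  \big(f(\bz)-f(\by)\big)\,d\bz.
\end{align*}
As $|\nabla G_\eps(\bz)|\le C|\bz|^{1-n}$, the bound \eqref{eq:Kato}
yields
\begin{equation*}
  \|\nabla T_if\|_\infty\le C\|f\|_\infty+C2^{-i}\|\nabla f\|_\infty,
  \qquad \|T_if\|_\infty\le C2^{-i}\|f\|_\infty,
\end{equation*}
with norms over $B_i$ on the left and over $B_{i+1}$ on the right. For
the norms
$[f]_i=2^{i/2}\|f\|_{L^\infty(B_i)}+\|\nabla f\|_{L^\infty(B_i)}$ it
follows that $[T_if]_i\le C2^{-i/2}[f]_{i+1}$. Also
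$[S_i\psi]_i\le C2^{i(n+1)}\|\psi\|_{L^1(B)}$. Hence
\eqref{eq:series} converges in $W^{1,\infty}(B_0)$, and
\begin{equation*}
  [\psi]_0\le\|\psi\|_{L^1(B)}\sum_{i=0}^\infty
  C^{i+1}\,2^{-i(i-1)/4}\,2^{i(n+1)}.\qedhere
\end{equation*}
\end{proof}

\end{document}
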